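\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\P{{\mathbf P}}
\def\L{{\mathcal L}}
\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}
\def\Pic{\mathrm{Pic}}
\def\Br{\mathrm{Br}}
\def\bmu{{\boldsymbol \mu}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Polarizations and line bundles on torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

If $A$ is an abelian variety over a field $F$ and $\L$ is a line
bundle on a torsor $X$ under $A$, let $\phi_\L : A \to A^*$ be the
usual homomorphism to the dual, formed by identifying $X$ with $A$
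over a separable closure. Say that a polarization $\lambda$ on $A$
{\em comes from a torsor} if $\lambda=\phi_\L$ for some $X$ and $\L$
defined over $F$. Poonen and Stoll (\cite{PS}, \S 4) asked whether
every polarization comes from a torsor. In \S\ref{appsect} we
answer their question in every dimension, over every finitely
generated field of characteristic $\ne 2$:

\begin{thm}
\label{thm1}
Suppose $F$ is a finitely generated field of characteristic $\ne 2$
and $g$ is a positive integer. Then the following are equivalent:
\begin{enumerate}
\item[(a)] every polarization on every $g$-dimensional abelian
variety over $F$ comes from a torsor;
\item[(b)] $g\le 2$, or $F$ is a finite field or a global field.
\end{enumerate}
\end{thm}

In particular, the answer is negative for an abelian threefold over
$\Q(t)$. In dimension three we also find exactly which types of
polarization are responsible.

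\begin{thm}
\label{thm2}
Suppose $d_1\mid d_2\mid d_3$ are positive integers. Then the
following are equivalent:
\begin{enumerate}
\item[(a)] some polarization of type $(d_1,d_2,d_3)$, over some
field of characteristic zero, does not come from a torsor;
\item[(b)] $d_2$ is odd and $d_3$ is divisible by $16$.
\end{enumerate}
\end{thm}

All the counterexamples are instances of Theorem \ref{genthm}. They
are obtained by twisting the square of an elliptic curve by the
isometries of a lattice of rank two, gluing the result to a second
elliptic curve along a cyclic group of order $8$, and taking a
ramified quadratic twist. The obstruction is a sign in a Heisenberg
group (Theorem \ref{algthm}).

Poonen and Stoll observed that the answer is affirmative for the
canonical polarizations of Jacobians and Prym varieties, and their
Lemma 1 shows that it is affirmative over local fields. It is also
affirmative for principal polarizations (\cite{Alexeev}, Cor.~3.0.7).

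Laga \cite{Laga} gave a criterion, in terms of theta groups, that
depends only on the kernel of $\lambda$. He used it to obtain an
affirmative answer for polarizations of odd or small even degree,
and counterexamples in every dimension $g\ge 7$. Theorem \ref{thm1}
lowers $7$ to the optimal value $3$, and does so over every finitely
generated field of characteristic $\ne 2$ that has a counterexample
at all.

The reduction to the kernel is Laga's; we include proofs of the two
forms of it that we need (Lemmas \ref{suff} and \ref{nec}). The
implication (b)$\Rightarrow$(a) of Theorem \ref{thm1} follows quickly
from known results, and we claim no novelty for it. Theorem
\ref{small}, which is needed for the sharpness of Theorem \ref{thm2},
overlaps with Laga's result on small even degrees. Twisting a power
of an abelian variety by an integral representation in order to
control kernels of polarizations is a technique of Howe \cite{Howe}
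and of Silverberg and Zarhin \cite{SZ}.

\section{Notation}
\label{notsect}

All fields have characteristic $\ne 2$. For a field $F$, write $F^s$
for a separable closure, $G_F$ for its Galois group, $\bmu_n$ for the
$n$-th roots of unity, and $\bmu$ for the union of the $\bmu_{2^n}$.
A superscript $s$ denotes extension of scalars to $F^s$. For an
abelian variety $A$ over $F$, write $A_n$ for the $n$-torsion of
$A(F^s)$.

Suppose $\lambda$ is a polarization on $A$. Its kernel carries a
non-degenerate alternating $G_F$-equivariant pairing, the commutator
pairing of Mumford's theta group (\cite{Mumford}, \S 23). Let
$M(\lambda)$ be the $2$-primary part of $\ker(\lambda)(F^s)$. If
$Z\subset M(\lambda)$ is a $G_F$-stable isotropic subgroup, then
$\lambda$ is the pull-back of a unique polarization $\bar\lambda$ on
$A/Z$, and
\begin{equation}
\label{descend}
M(\bar\lambda)=Z^\perp/Z,
\end{equation}
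while the odd part of the kernel is unchanged (loc.\ cit.). For an
elliptic curve $E$ with origin $O$, we give $E_n$ the commutator
pairing of ${\mathcal O}(nO)$, which is the Weil pairing up to sign.

For a torsor $X$ under $A$, let $\Pic^\lambda_X$ be the component of
the Picard scheme consisting of the classes $\L$ with
$\phi_\L=\lambda$. It is a torsor under $A^*$. Let
$c_\lambda\in H^1(F,A^*)$ be the class of $\Pic^\lambda_A$. The
symmetric classes in $\Pic^\lambda_A$ form a torsor under $A^*_2$, so
$2c_\lambda=0$. Pulling back along $a\mapsto x+a$ defines a map
$X\times\Pic^\lambda_X\to\Pic^\lambda_A$, which shows that
\begin{equation}
\label{torsoreq}
c_\lambda=\lambda[X]+[\Pic^\lambda_X].
\end{equation}
An $F$-point of $\Pic^\lambda_X$ is the class of a line bundle on $X$
if and only if an associated element of $\Br(F)$, its {\em Brauer
obstruction}, is zero. This element vanishes over every extension of
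$F$ over which $X$ has a point.

\section{Algebra}
\label{algsect}

\begin{defn}
A {\em theta group} over a finite abelian $2$-group $M$ is a central
extension
$$1\to\bmu\to H\to M\to 0$$
whose commutator pairing $e:M\times M\to\bmu$ is non-degenerate. An
{\em inversion} of $H$ is an automorphism $\iota$ that is trivial on
$\bmu$ and induces $-1$ on $M$. Given $\iota$, call $g\in H$
{\em symmetric} if $\iota(g)=g^{-1}$.
\end{defn}

These notions go back to \cite{MumfordEq}. If $g$ and $h$ are
symmetric, then so are $ghg$ and all powers of $g$.

\begin{lem}
\label{symlem}
Suppose $H$ is a theta group over $M$ with an inversion $\iota$, and
$N$ is an even integer that kills $M$. Then:
\begin{enumerate}
\item[(i)] $\iota^2=1$;
\item[(ii)] each $m\in M$ has exactly two symmetric lifts, and they
differ by $-1$;
\item[(iii)] there is a homomorphism $\eta:M\to\{\pm1\}$ such that
$\eta(m)=g^N$ for every symmetric lift $g$ of $m$, and $\eta$ is
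invariant under all automorphisms of $H$ that commute with $\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\iota(g)=u(g)g^{-1}$ with $u(g)\in\bmu$. Applying $\iota$ again
gives (i). If $z\in\bmu$, and $g$ and $h$ lift $m$ and $n$, then
$$u(zg)=z^2u(g), \qquad u(gh)=e(m,n)u(g)u(h).$$
The first formula gives (ii). It also shows that
$\eta(m)=g^Nu(g)^{-N/2}$ is independent of the lift $g$. If $g$ is
symmetric then $\eta(m)=g^N$ is a symmetric element of $\bmu$, and so
is $\pm1$. Since $e(m,n)^{N/2}=\pm1$, we have
$$(gh)^N=e(n,m)^{N(N-1)/2}g^Nh^N=e(m,n)^{N/2}g^Nh^N.$$
Together with the formula for $u(gh)$, this shows that $\eta$ is a
homomorphism. An automorphism that commutes with $\iota$ permutes the
symmetric elements and fixes $\pm1$, so it preserves $\eta$.
\end{proof}

\begin{thm}
\label{algthm}
Suppose $N\ge16$ is a power of $2$, $M$ is a free $\Z/N\Z$-module with
basis $x,y$, and $H$ is a theta group over $M$ with an inversion
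$\iota$. Suppose $\rho$, $\gamma$, and $\varphi$ are automorphisms of
$H$ that commute with $\iota$ and act on $M$ in such a way that:
\begin{enumerate}
\item[(i)] $\rho(y)\equiv x+y \pmod{2M}$;
\item[(ii)] $\gamma(x)=x$ and $\gamma(y)=(aN/8)x+y$, with $a$ odd;
\item[(iii)] $\varphi(x)=\alpha x$ and $\varphi(y)=2hx+\beta y$, where
$\alpha,h,\beta\in\Z$ and $\beta\equiv\pm3\pmod 8$.
\end{enumerate}
Then $\varphi\gamma\ne\gamma^p\varphi$ for every positive integer
$p\equiv\alpha\beta\pmod N$.
\end{thm}

\begin{proof}
Choose symmetric lifts $X$ and $Y$ of $x$ and $y$. Then $XY=\zeta YX$,
where $\zeta$ is a primitive $N$-th root of unity. By (i) and Lemma
\ref{symlem}iii, $\eta(y)=\eta(x)\eta(y)$. Therefore
\begin{equation}
\label{XN}
X^N=1.
\end{equation}
For $j\in\Z$ put
$$W_j=X^jY^\beta X^j=\zeta^{-j\beta}X^{2j}Y^\beta.$$
This is a symmetric lift of $2jx+\beta y$. By \eqref{XN}, and since
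$\beta$ is odd,
\begin{equation}
\label{sign}
W_{j+N/2}=-W_j.
\end{equation}
We also have
\begin{equation}
\label{power}
(X^jYX^j)^\beta=\zeta^{-j\beta}(X^{2j}Y)^\beta
=\zeta^{-j\beta^2}X^{2j\beta}Y^\beta=W_{j\beta}.
\end{equation}

Let $c=aN/16$, an integer. By Lemma \ref{symlem}ii there are signs
$\epsilon$ and $\epsilon'$ such that
$$\gamma(X)=\pm X,\quad \gamma(Y)=\epsilon X^cYX^c,\quad
\varphi(X)=\pm X^\alpha,\quad \varphi(Y)=\epsilon'W_h.$$
The signs in front of $X$ and $X^\alpha$ cancel in any word in which
$X$ has even total exponent. Using \eqref{power}, we obtain
$$\gamma(W_j)=\epsilon W_{j+c\beta},\qquad
\varphi(X^jYX^j)=\epsilon'W_{h+j\alpha}.$$
The integers $\alpha$ and $p$ are odd, so
$$\varphi\gamma(Y)=\epsilon\epsilon'W_{h+c\alpha},\qquad
\gamma^p\varphi(Y)=\epsilon\epsilon'W_{h+pc\beta}.$$
Now $\beta^2-1\equiv 8\pmod{16}$, and hence
$$pc\beta-c\alpha\equiv c\alpha(\beta^2-1)\equiv N/2 \pmod N.$$
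By \eqref{sign}, $\varphi\gamma(Y)=-\gamma^p\varphi(Y)$.
\end{proof}

The next lemma provides the lattices by which we will twist. For
$m_1=m_2=1$, the lattice has Gram matrix
$\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$.

\begin{lem}
\label{lattice}
Suppose $m_1$ and $m_2$ are odd positive integers, and $f_1$ and $f_2$
are orthogonal vectors with $(f_1,f_1)=8m_1$ and $(f_2,f_2)=4m_2$. Let
$\Lambda$ be the lattice generated by $f_1$, $f_2$, and
$(f_1+f_2)/2$, and let $\Lambda^*$ be its dual. Then $\Lambda$ is
integral, and the $2$-primary part of $\Lambda^*/\Lambda$ is cyclic of
order $8$. The action on this cyclic group identifies the group of
four isometries $f_1\mapsto\pm f_1$, $f_2\mapsto\pm f_2$ with
$(\Z/8\Z)^\times$.
\end{lem}

\begin{proof}
The vector $(f_1+f_2)/2$ has norm $2m_1+m_2$ and integral inner
products with $f_1$ and $f_2$. So $\Lambda$ is integral, of
determinant $8m_1m_2$. The vector $f=f_1/8+f_2/4$ has inner products
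$m_1$, $m_2$, and $(m_1+m_2)/2$ with the three generators, so
$f\in\Lambda^*$. Its order modulo $\Lambda$ is $8$. If $r$ fixes $f_1$
and negates $f_2$, then $5f-r(f)=(f_1+f_2)/2+f_2\in\Lambda$. Thus $r$
acts as $5$, and the lemma follows.
\end{proof}

\section{Polarizations that come from torsors}
\label{possect}

Suppose $\lambda$ is a polarization on an abelian variety $A$ over
$F$. For part (a) of the next result see also \cite{Laga}, and for the
quadratic forms used in part (b) see \cite{PR}.

\begin{prop}
\label{easy}
The polarization $\lambda$ comes from a torsor in each of the
following cases:
\begin{enumerate}
\item[(a)] $\deg(\lambda)$ is odd;
\item[(b)] $\#\lambda(A_2)\le 4$;
\item[(c)] $\dim(A)\le 2$;
\item[(d)] $F$ is a finite field or a global field.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The isogeny $\lambda$ induces an isomorphism $A_2\cong A_2^*$. So
there is a torsor $X$, induced from a torsor under $A_2$, with
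$\lambda[X]=c_\lambda$. By \eqref{torsoreq}, $\Pic^\lambda_X$ has an
$F$-point. Its Brauer obstruction is killed by $\#A_2$, since $X$ has
a zero-cycle of that degree. It is also killed by the odd integer
$d=\sqrt{\deg(\lambda)}$, since up to sign it is the class of the
associated linear system, a Severi--Brauer variety of dimension
$d-1$. So it is zero.

(b) Let $e_2$ be the Weil pairing between $A_2$ and $A_2^*$. A
symmetric line bundle $\L$ on $A^s$ with $\phi_\L=\lambda$ determines
a function $q=e_*^\L:A_2\to\{\pm1\}$ satisfying
$$q(a+b)=q(a)q(b)e_2(a,\lambda b).$$
Tensoring $\L$ with $P\in A_2^*$ multiplies $q$ by $e_2(\cdot,P)$
(\cite{MumfordEq}, \S 2). Thus $\L\mapsto q$ is a $G_F$-equivariant
bijection from the symmetric classes in $\Pic^\lambda_A$ to the
functions satisfying this identity. The alternating form
$e_2(a,\lambda b)$ has rank $0$ or $2$. So the function that is $1$
on its radical and $-1$ elsewhere satisfies the identity, and it is
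$G_F$-invariant. This gives an $F$-point of $\Pic^\lambda_A$, whose
Brauer obstruction vanishes since $A(F)\ne\emptyset$.

(c) If $\deg(\lambda)$ is even, the alternating form in (b) is
degenerate, and so has rank at most $2$. Thus (a) or (b) applies.

(d) If $F$ is finite then $c_\lambda=0$ by Lang's theorem, and we take
$X=A$. Suppose $F$ is global. Let $S$ and $S'$ be the $2$-primary
parts of the Tate--Shafarevich groups of $A$ and $A^*$, with maximal
divisible subgroups $D$ and $D'$. The Cassels--Tate pairing induces a
perfect pairing between the finite groups $S/D$ and $S'/D'$
(\cite{Milne}, Ch.~I, Thm.~6.13). Poonen and Stoll proved that
$c_\lambda\in S'$ and that
$$\langle a,\lambda a\rangle=\langle a,c_\lambda\rangle
\quad\text{for all } a\in S$$
(\cite{PS}, Lemma~1 and Thm.~5). Hence every $a\in S$ that is
orthogonal to $\lambda S$ is orthogonal to $c_\lambda$, and
$c_\lambda\in\lambda S+D'$. Since $\lambda$ is an isogeny,
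$\lambda D=D'$. So $c_\lambda=\lambda[X]$ with $[X]\in S$. By
\eqref{torsoreq}, $\Pic^\lambda_X$ has an $F$-point. Its Brauer
obstruction vanishes over every completion of $F$, and is therefore
zero.
\end{proof}

In the rest of this section $F$ has characteristic zero.

\begin{defn}
Suppose $M$ is a $G_F$-module of order $d^2$ with a non-degenerate
alternating equivariant pairing $e$ into $(F^s)^\times$. A
{\em Schr\"odinger representation} of $M$ is a $d$-dimensional
$F$-vector space $V$ with a $G_F$-equivariant homomorphism
$M\to\PGL(V^s)$ whose commutator pairing is $e$.
\end{defn}

Over $F^s$ such a representation is unique up to isomorphism, and
lifts of the elements of $M$ form a basis of $\End(V^s)$
(\cite{MumfordEq}, \S 1). The group $M$ is its own centralizer in
$\PGL(V^s)$. Indeed, conjugation by an element of the centralizer
multiplies these lifts by a character of $M$, and every character has
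the form $e(m,\cdot)$. For an ample line bundle $\L$ on an abelian
variety, $H^0(\L)$ is a Schr\"odinger representation of
$\ker(\phi_\L)$.

\begin{lem}[see \cite{Laga}]
\label{suff}
If $M(\lambda)$ has a Schr\"odinger representation, then $\lambda$
comes from a torsor.
\end{lem}

\begin{proof}
Let $M'$ be the odd part of $\ker(\lambda)$, of order $d^2$. Consider
the $F^s$-algebra with basis $[m]$, for $m\in M'$, and product
$[m][n]=e(m/2,n)[m+n]$. It descends to a central simple $F$-algebra of
degree $d$. The $G_F$-invariant element $P=d^{-1}\sum_m[m]$ has square
$1$ and reduced trace $1$. So $(1+P)/2$ is an idempotent of rank
$(d+1)/2$. This rank is prime to $d$, so the algebra is split, and
$M'$ has a Schr\"odinger representation. Taking a tensor product, we
obtain a Schr\"odinger representation $V$ of $\ker(\lambda)$.

Consider triples $(X,\L,i)$ over $F^s$, where $X$ is a torsor under
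$A^s$, $\phi_\L=\lambda$, and $i:V^s\to H^0(X,\L)$ is an isomorphism
respecting the projective actions of $\ker(\lambda)$. Such triples
exist, by the uniqueness recalled above. Any two pairs $(X,\L)$ are
isomorphic, since $\lambda$ is surjective. The automorphism group of a
pair is Mumford's theta group, which $i$ identifies with the inverse
image of $\ker(\lambda)$ in $\GL(V^s)$. Since $\ker(\lambda)$ is its
own centralizer in $\PGL(V^s)$, this group permutes the possible $i$
simply transitively. Therefore any two triples are uniquely
isomorphic. In particular a triple carries a canonical Galois descent
datum, which is effective because $\L$ is ample.
\end{proof}

Suppose $N\in\{4,8\}$ and $M\cong(\Z/N\Z)^2$. Give $2M$ the pairing
$(2m,2n)\mapsto e(m,n)^2$. For each of the three elements $z$ of order
$2$ in $M$, define a symplectic automorphism $t_z$ by
$$t_z(m)=m \ \text{ if } e(m,z)=1, \qquad
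t_z(m)=m+z \ \text{ if } e(m,z)=-1.$$
The symplectic automorphisms of $M$ that are trivial on $2M$ are the
$1+(N/2)T$, with $T$ a matrix of trace zero over $\F_2$. They form a
group $S(M)\cong(\Z/2\Z)^3$. The $t_z$ correspond to the three
non-zero nilpotent $T$, so they form a basis of $S(M)$, and $G_F$
permutes this basis.

\begin{lem}
\label{mod4}
If $M\cong(\Z/8\Z)^2$, then there is an elliptic curve $E$ over $F$
with a symplectic isomorphism of $G_F$-modules $E_4\cong 2M$.
\end{lem}

\begin{proof}
Let $X_M$ and $X_{2M}$ be the twists over $F$ of the modular curves
$X(8)$ and $X(4)$ whose non-cuspidal points classify elliptic curves
with a symplectic isomorphism $E_8\cong M$, respectively
$E_4\cong 2M$ (see \cite{KM} and \cite{Silverberg}). The curve
$X_{2M}$ has genus $0$ and six cusps. Over $F^s$ the natural map
$X_M\to X_{2M}$ is Galois with group $\Gamma(4)/\Gamma(8)\cong S(M)$.
It is ramified only at the cusps, and each inertia group there is
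generated by one of the $t_z$.

The products of an even number of the $t_z$ form a $G_F$-stable
subgroup of index $2$ in $S(M)$. The quotient of $X_M$ by this
subgroup is a double cover of $X_{2M}$, defined over $F$ and branched
at all six cusps. So it has genus $2$, and $X_{2M}$ is the image of
its canonical map. Therefore $X_{2M}\cong\P^1$ over $F$.

A non-cuspidal $F$-point with $j\ne0,1728$ gives an elliptic curve $E$
over $F$ and a symplectic isomorphism $E_4\cong2M$ that is
$G_F$-equivariant up to sign. A quadratic twist of $E$ removes the
sign.
\end{proof}

\begin{thm}
\label{small}
If $F$ has characteristic zero and $M(\lambda)\cong(\Z/N\Z)^2$ with
$N\in\{2,4,8\}$, then $\lambda$ comes from a torsor.
\end{thm}

\begin{proof}
By Lemma \ref{suff} it is enough to find a Schr\"odinger
representation of $M=M(\lambda)$. Every cubic \'etale $F$-algebra has
a generator, so every $G_F$-module with underlying group $(\Z/2\Z)^2$
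is $E_2$ for some elliptic curve $E$ over $F$. If $N=2$ we may
therefore take $H^0(E,{\mathcal O}(2O))$.

Suppose $N$ is $4$ or $8$. By the preceding remark or by Lemma
\ref{mod4}, there is an elliptic curve $E$ with $E_{N/2}\cong 2M$ as
symplectic $G_F$-modules. Lifting this to a symplectic isomorphism of
groups $E_N\cong M$ exhibits $M$ as the twist of $E_N$ by a class
$\xi\in H^1(F,S(E_N))$.

Let $V=H^0(E,{\mathcal O}(NO))$. Since
${\mathcal O}(NO)\cong[2]^*{\mathcal O}((N/4)O)$, the projective action
of $E_2$ on $V^s$ lifts to a $G_F$-equivariant linear action
$z\mapsto U_z$. Let $P_z^\pm=(1\pm U_z)/2$. With $z$ running over the
three non-zero elements of $E_2$, consider the $G_F$-equivariant
homomorphism
\begin{equation}
\label{diag}
\prod_z\bmu_4\to\GL(V^s),\qquad
(\zeta_z)\mapsto\prod_z(P_z^++\zeta_zP_z^-).
\end{equation}
Let $g\in\GL(V^s)$ lift $m\in E_N$, and let $D=P_z^++\zeta P_z^-$. If
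$e(m,z)=1$ then $D$ commutes with $g$. If $e(m,z)=-1$ then conjugation
by $g$ interchanges $P_z^+$ and $P_z^-$, so
$$DgD^{-1}=\zeta^{-1}(P_z^++\zeta^2P_z^-)g.$$
Thus $D$ normalizes $E_N\subset\PGL(V^s)$. It acts trivially if
$\zeta^2=1$, and as $t_z$ if $\zeta^2=-1$. In other words,
$\prod_z\bmu_4$ acts on $E_N$ through the squaring map to
$\prod_z\bmu_2=S(E_N)$.

Let $R$ be the cubic \'etale algebra of the $G_F$-set $E_2-\{0\}$. On
$H^1$ the squaring map is the natural surjection
$R^\times/R^{\times4}\to R^\times/R^{\times2}$. So $\xi$ lifts to a
cocycle with values in $\prod_z\bmu_4$. Twisting $V$ by this cocycle,
through \eqref{diag}, gives a Schr\"odinger representation of $M$.
\end{proof}

\section{A general method}
\label{gensect}

\begin{lem}[see \cite{Laga}]
\label{nec}
Suppose $\Pic^\lambda_X$ has an $F$-point for some torsor $X$ under
$A$. Then there is a theta group $H$ over $M(\lambda)$ with a
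continuous action of $G_F$ that induces the natural actions on $\bmu$
and $M(\lambda)$.
\end{lem}

\begin{proof}
Let $\L$ be a line bundle on $X^s$ that represents the $F$-point. Let
$H'$ be the group of automorphisms of the total space of $\L$ that are
linear on the fibers and cover translation by an element of
$M(\lambda)$. It is a central extension of $M(\lambda)$ by
$(F^s)^\times$, with non-degenerate commutator pairing.

Since the class of $\L$ is invariant, the action of each
$\sigma\in G_F$ on $X^s$ lifts to a $\sigma$-semilinear automorphism
of $\L$. The lift is unique up to a scalar, and scalars are central in
$H'$. So conjugation by these lifts defines an action of $G_F$ on
$H'$. The action is continuous, since $\L$ and any given element of
$H'$ are defined over a finite extension of $F$.

Let $H$ be the set of elements of $2$-power order in $H'$. It is a
$G_F$-stable subgroup, because commutators lie in $\bmu$. It maps onto
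$M(\lambda)$, because $(F^s)^\times$ is $2$-divisible.
\end{proof}

We now construct the threefolds. Fix a power of two $N\ge16$, and odd
positive integers $m_1\mid m_2\mid m_3$ that are invertible in $F$.
Suppose $E$ and $E'$ are elliptic curves over $F$ with $G_F$-stable
cyclic subgroups $C\subset E$ of order $N$ and $C'\subset E'$ of order
$8$. Let $\alpha$ and $\beta$ be the characters giving the action of
$G_F$ on $C$ and on $E_N/C$, and let $\alpha'$ be the character of
$C'$. Put
$$\theta=(\alpha\bmod 8)\cdot(\alpha')^{-1}:G_F\to(\Z/8\Z)^\times.$$

Let $\Lambda$ be the lattice of Lemma \ref{lattice}. Its positive
definite form defines a polarization
$\Lambda\otimes E'\to\Lambda^*\otimes E'$ on
$\Lambda\otimes E'\cong E'\times E'$, which the isometries of
$\Lambda$ preserve. The $2$-primary part of its kernel is
$(\Lambda^*/\Lambda)\otimes T_2(E')\cong E'_8$, where $T_2$ denotes
the Tate module. By Lemma \ref{lattice} we may view $\theta$ as a
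homomorphism to the isometry group of $\Lambda$. Let $(B,\lambda_B)$
be the corresponding twist of this polarized surface. Then
\begin{equation}
\label{MB}
M(\lambda_B)\cong E'_8\otimes\theta.
\end{equation}

\begin{prop}
\label{glue}
There is a polarized abelian threefold $(A_0,\lambda_0)$ over $F$, of
type $(m_1,m_2,Nm_3)$, with the following properties:
\begin{enumerate}
\item[(a)] $M(\lambda_0)$ is a subquotient of the $G_F$-module
$(E'_8\otimes\theta)\oplus E_N$;
\item[(b)] $M(\lambda_0)$ has a $\Z/N\Z$-basis $x,y$ such that for all
$\sigma\in G_F$,
$$\sigma(x)=\alpha(\sigma)x,\qquad
\sigma(y)=\Bigl(b(\sigma)+\frac N8\,b'(\sigma)\Bigr)x+\beta(\sigma)y,$$
with $b(\sigma)\in\Z/N\Z$ and $b'(\sigma)\in\Z/8\Z$ as in (c) and (d);
\item[(c)] $b(\sigma)=0$ if $\sigma$ is trivial on $E_N$, and
$b(\sigma)$ is even if and only if $\sigma$ is trivial on $E_2$;
\item[(d)] $b'(\sigma)$ is even if and only if $\sigma$ is trivial on
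$E'_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Give $B\times E$ the product of $\lambda_B$ and $Nm_3$ times the
principal polarization of $E$. The $2$-primary part of the kernel is
the orthogonal sum $M(\lambda_B)\oplus E_N$; call its pairing $e$. The
odd part is isomorphic, as a group, to $\bigoplus_i(\Z/m_i\Z)^2$.

Choose a basis $x_E,y_E$ of $E_N$ with $x_E\in C$, and let
$\zeta=e(x_E,y_E)$. Choose a basis $x_B,y_B$ of $M(\lambda_B)$ such
that $x_B$ generates $C'\otimes\theta$ and $e(x_B,y_B)=\zeta^{N/8}$.
By the choice of $\theta$, the group $G_F$ acts on $x_B$ through
$\alpha$. Since $e$ is equivariant, it acts on
$M(\lambda_B)/\langle x_B\rangle$ through $\beta$. Define $b$ and $b'$
by
$$\sigma(y_E)=b(\sigma)x_E+\beta(\sigma)y_E,\qquad
\sigma(y_B)=b'(\sigma)x_B+\beta(\sigma)y_B.$$
Then (c) is clear, and (d) follows from \eqref{MB}.

The element $x_B-(N/8)x_E$ generates a $G_F$-stable subgroup $Z$ of
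order $8$, which is isotropic because it is cyclic. Let
$A_0=(B\times E)/Z$, with the induced polarization $\lambda_0$. By
\eqref{descend}, $M(\lambda_0)=Z^\perp/Z$, a group of order $N^2$. The
elements $x_E$ and $y_B+y_E$ lie in $Z^\perp$; let $x$ and $y$ be
their images. They are killed by $N$, and $e(x,y)=\zeta$ has order
$N$, so they form a basis. Since $x_B$ maps to $(N/8)x$, we obtain
(b).
\end{proof}

\begin{thm}
\label{genthm}
With notation as above, suppose $w$ is a discrete valuation on $F$
with residue field $k$, and $v$ is a discrete valuation on $k$ whose
residue characteristic is not $2$. Suppose $E$ and $E'$ have good
reduction at $w$, so that $G_k$ acts on $E_N$ and $E'_8$. Assume:
\begin{enumerate}
\item[(i)] $G_k$ acts non-trivially on $E_2$;
\item[(ii)] $E_N$ is unramified at $v$, and $E'_2$ is ramified at $v$;
\item[(iii)] some element $\varphi$ of a decomposition group at $v$
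acts trivially on $E_2$ and has $\beta(\varphi)\equiv\pm3\pmod8$.
\end{enumerate}
Let $t$ be a uniformizer for $w$, and let $(A,\lambda)$ be the product
of the quadratic twist of $(A_0,\lambda_0)$ by $F(\sqrt t)/F$ with any
principally polarized abelian variety over $F$, possibly zero. Then
$\Pic^\lambda_X(F)$ is empty for every torsor $X$ under $A$. In
particular, $\lambda$ does not come from a torsor.
\end{thm}

\begin{proof}
Let $\chi$ be the quadratic character of $F(\sqrt t)/F$, so that
$M=M(\lambda)$ is $M(\lambda_0)\otimes\chi$. Suppose the conclusion is
false, and let $H$ be the theta group given by Lemma \ref{nec}. We use
two facts. First, the automorphisms of $H$ that are trivial on both
$\bmu$ and $M$ form the finite $2$-group $\mathrm{Hom}(M,\bmu)$.
Second, for a discrete valuation of residue characteristic $\ne2$, the
inertia group acts trivially on $\bmu$ and has maximal pro-$2$
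quotient $\Z_2(1)$. That is, this quotient is procyclic, and the
decomposition group acts on it by the cyclotomic character $\omega$.

Let $D_w\supset I_w$ be decomposition and inertia groups at $w$. By
Proposition \ref{glue}a, $M(\lambda_0)$ is unramified at $w$. So $I_w$
acts on $M$ through the non-trivial character $\chi$, and its image in
$\Aut(H)$ is a finite $2$-group. That image is therefore cyclic, and a
generator $\iota$ is an inversion. By Lemma \ref{symlem}i the image is
$\{1,\iota\}$. As a normal subgroup of order $2$, it is central in the
image of $D_w$.

The group $D_w\cap\ker(\chi)$ maps onto $G_k$. The kernel is
$I_w\cap\ker(\chi)$, which acts trivially on $H$ by what we have just
shown. We thus obtain a continuous action of $G_k$ on $H$ that
commutes with $\iota$, and that is given on $M$ by the formulas of
Proposition \ref{glue}b.

By (i), some $\rho\in G_k$ has $b(\rho)$ odd. Since $N/8$ is even,
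$\rho(y)\equiv x+y\pmod{2M}$.

Let $I_v$ be the inertia subgroup of the decomposition group in (iii).
By (ii), an element $\sigma\in I_v$ fixes $x$ and sends $y$ to
$(N/8)b'(\sigma)x+y$, and $b'(\sigma)$ is odd for some $\sigma$. So
the image of $I_v$ in $\Aut(H)$ is a finite $2$-group, hence cyclic,
and a generator $\gamma$ satisfies condition (ii) of Theorem
\ref{algthm}.

By (iii), $b(\varphi)$ is even, so $\varphi$ satisfies condition (iii)
of Theorem \ref{algthm}. Choose a positive integer $p$ congruent to
$\omega(\varphi)$ modulo both $N$ and the order of $\gamma$. Then
$\varphi\gamma\varphi^{-1}=\gamma^p$ in $\Aut(H)$. Since the
commutator pairing is equivariant,
$p\equiv\alpha(\varphi)\beta(\varphi)\pmod N$. This contradicts
Theorem \ref{algthm}.
\end{proof}

\section{Application}
\label{appsect}

Let $F_0$ be a prime field of characteristic $\ne2$, and let
${\mathcal E}$ be an elliptic curve over $F_0(j)$ with invariant $j$.
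For a power of two $N\ge16$, choose a cyclic subgroup
$C\subset{\mathcal E}$ of order $N$. Its field of definition $K_N$ is
the function field of $X_0(N)$ over $F_0$. By Igusa \cite{Igusa}, the
geometric Galois group of $F_0(j)$ acts on ${\mathcal E}_N$ through a
group that maps onto $\SL_2(\Z/N\Z)/\{\pm1\}$. Take a basis whose
first vector generates $C$. Then the image of the geometric Galois
group of $K_N$ contains, up to sign, the matrices
\begin{equation}
\label{mats}
\rho=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\varphi=\begin{pmatrix}3^{-1}&0\\0&3\end{pmatrix}.
\end{equation}
Here $\rho$ is non-trivial on the $2$-torsion, while $\varphi$ is
trivial on it and has $\beta(\varphi)=3$.

The curve $X_0(16)$ has genus $0$ and a rational cusp at which $j$ has
a simple pole (see \cite{KM}). So $K_{16}=F_0(u)$, where we may assume
that $j$ has a simple pole at $u=0$. The pair $({\mathcal E},C)$
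extends to a family $(E_u,C_u)$ of elliptic curves with cyclic
subgroups of order $16$, over a non-empty open subset $U$ of the
$u$-line.

\begin{thm}
\label{appthm}
Suppose $F$ is a field of characteristic $\ne2$ that is finitely
generated and either
\begin{enumerate}
\item[(a)] of transcendence degree $1$ over a global field, or
\item[(b)] of transcendence degree at least $2$ over a Hilbertian
field,
\end{enumerate}
where finite generation is over the subfield named. Then for every
$g\ge3$ there is a $g$-dimensional abelian variety over $F$ with a
polarization of type $(1,\ldots,1,16)$ that does not come from a
torsor.
\end{thm}

\begin{proof}
Write $F$ as a finite extension of $K(t_1,\ldots,t_r)$, where $K$ is
the given global or Hilbertian field. Let $w$ extend the $t_r$-adic
valuation. Its residue field $k$ is a finite extension of
$K(t_1,\ldots,t_{r-1})$. Recall that global fields are Hilbertian, as
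are finitely generated extensions of Hilbertian fields (\cite{FJ},
Chs.~12 and 13).

In case (a), $k$ is a global field. By Hilbert's irreducibility
theorem there is a point $u_0\in U(k)$ such that the image of $G_k$ on
the $16$-torsion of $E_{u_0}$ contains the matrices \eqref{mats}, up
to sign. By the Chebotarev density theorem there is a finite place $v$
of $k$, of odd residue characteristic, at which this module is
unramified and has Frobenius element $\pm\varphi$.

In case (b), let $v$ extend the $t_{r-1}$-adic valuation. Its residue
field $k'$ is Hilbertian. Choose a point of $U(k')$ at which the image
of $G_{k'}$ contains the matrices \eqref{mats}, up to sign, and lift
it to an element $u_0$ of the valuation ring of $v$. Then $E_{u_0}$
has good reduction at $v$, and a decomposition group at $v$ has the
same image as $G_{k'}$.

In both cases, choose $u_1\in U(k)$ such that $v(j(u_1))$ is negative
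and odd. This is possible because $j$ has a simple pole at $0$: take
$v(u_1)$ large and of the right parity. The discriminant of $E_{u_1}$
agrees with $j(u_1)-1728$ up to a square, so it has odd valuation. Its
square root lies in the $2$-division field. Hence the $2$-torsion of
$E_{u_1}$ is ramified at $v$.

Lift $u_0$ and $u_1$ to elements $\tilde u_0$ and $\tilde u_1$ of the
valuation ring of $w$. The curves $E=E_{\tilde u_0}$ and
$E'=E_{\tilde u_1}$ over $F$ have good reduction at $w$. With
$C=C_{\tilde u_0}$ and $C'=2C_{\tilde u_1}$, they satisfy the
hypotheses of Theorem \ref{genthm} for $N=16$. Apply that theorem with
$m_1=m_2=m_3=1$ and with $E^{g-3}$ as the principally polarized
factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition \ref{easy} shows that (b) implies (a). A finitely
generated field that is neither finite nor global has positive
transcendence degree over a global field. So Theorem \ref{appthm}
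gives the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose (b) fails, and let $\lambda$ be a polarization of type
$(d_1,d_2,d_3)$ in characteristic zero. If $d_2$ is even then
$\#\lambda(A_2)\le4$, and Proposition \ref{easy}b applies. If $d_3$ is
odd then Proposition \ref{easy}a applies. In the remaining case
$M(\lambda)\cong(\Z/N\Z)^2$ with $N\in\{2,4,8\}$, and Theorem
\ref{small} applies. So $\lambda$ comes from a torsor.

Suppose (b) holds. Write $(d_1,d_2,d_3)=(m_1,m_2,Nm_3)$, with the
$m_i$ odd and $N\ge16$ a power of $2$. Take $F_0=\Q$ and
$F=K_N(s,t)$. Let $w$ be the $t$-adic valuation on $F$, and let $v$ be
the $s$-adic valuation on its residue field $K_N(s)$. Let
$E={\mathcal E}$, with its subgroup of order $N$ defined over $K_N$,
and let $E'=E_s$ and $C'=2C_s$. Since $v(j(s))=-1$, the module $E'_2$
is ramified at $v$. The module $E_N$ is unramified at $v$, and
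\eqref{mats} supplies the other hypotheses of Theorem \ref{genthm}.
That theorem now gives (a).
\end{proof}

\begin{rem}
A rational function field over any field is Hilbertian. So Theorem
\ref{appthm} also applies to the function field of every variety of
dimension at least $3$ in characteristic $\ne2$, for example to
$\C(t_1,t_2,t_3)$. Our arguments do not decide the question for
function fields of complex surfaces, or in characteristic $2$.
\end{rem}

\end{document}
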